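# Covariant Conversion of Second Class Constraints in Self-Dual Massive Theories of Arbitrary Spin

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine the smallest number of second class constraints that a manifestly Lorentz covariant action for free massive bosons can have in $D=3,7,11,\dots$ dimensions. It is fixed by the imbalance between self-dual and anti-self-dual particles and does not depend on their masses. In particular, the loss of manifest covariance in the Wess-Zumino action of the self-dual vector model cannot be repaired without adding modes. The minimum is attained by explicit two-derivative gauge invariant actions, for every Young diagram and all masses. Batalin-Tyutin conversion of the remaining constraints gives a local Wess-Zumino action for every self-dual field, with the least possible number of non-covariant auxiliary fields.

## 1. Introduction

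A second class system [1] can be quantized without Dirac brackets if its phase space is enlarged until all constraints become first class. The Batalin-Tyutin (BT) method [2] does this systematically. Being Hamiltonian, however, it does not say how the new variables transform under the Lorentz group. For the Proca field they form a Stückelberg scalar and its momentum, and the converted theory has a covariant Lagrangian. Batalin and Lavrov [3] have stressed that their relativistic status is in general an open question.

The self-dual massive vector model [4] is the simplest case where this question is nontrivial. Kim, Park, Kim and Kim [5] converted all four of its constraints. They found a covariant Stückelberg term and a Wess-Zumino (WZ) term which is not manifestly invariant even under rotations. Kim and Rothe restored rotation invariance by keeping two phase space variables in the action [6], and also treated the nonabelian model [7]. Banerjee, Rothe and Rothe [8] related the embedding to the Maxwell-Chern-Simons (MCS) theory [9], which is covariant and first class but has an additional topological sector [10].

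For higher spins in three dimensions, single-helicity actions are known without gauge invariance [11], in first order Stückelberg form [12], and in higher-derivative form [13]. Doublets with unequal masses have been studied for spins one and two [14], and there is a higher-derivative self-dual spin two action in seven dimensions [15]. To our knowledge, it has not been decided when a covariant and purely first class formulation with unchanged content exists.

In this paper we settle the question for all free massive bosons in the dimensions where real self-dual massive fields exist,
$$D=d+1,\qquad d=2r,\qquad r\ \text{odd}.$$
A Young diagram $Y$ with $r$ rows defines two complex conjugate representations $Y_\pm$ of $SO(d)$, each of dimension $d_Y$. Let a finite spectrum $\Sigma$ contain $n_\pm(Y)$ particles of type $Y_\pm$, with arbitrary positive masses. We prove that, among covariant actions with spectrum $\Sigma$, the minimal number $N_{II}$ of second class constraints per point is
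$$\min N_{II}=\nu(\Sigma)\equiv 2\sum_Y d_Y\,|n_+(Y)-n_-(Y)| . \tag{1}$$
In three dimensions this is $2\sum_{s\ge1}|n_s-n_{-s}|$, where $n_s$ counts the particles of spin $s$.

In section 2 we carry out the Dirac analysis and the BT conversion for a class of quadratic actions, and illustrate them with the vector model. In section 3 we make the terms in Eq. (1) precise and prove the lower bound. In section 4 we construct actions that attain it and obtain their WZ terms.

## 2. The BT Formalism - The Self-Dual Vector Model

Let $\phi$ be a finite multiplet of real fields, and let $\langle\ ,\ \rangle$ be the spatial integral of a constant nondegenerate symmetric form. Consider
$$S[\phi]=\frac12\int dt\,\langle\phi,K\phi\rangle,\qquad -K=K_2\partial_t^2+2K_1\partial_t+K_0 . \tag{2}$$
Here $K_2$ is a constant symmetric matrix, while $K_1=-K_1^\dagger$ and $K_0=K_0^\dagger$ are spatial differential operators with constant coefficients. Up to a total derivative,
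$$L=\tfrac12\langle\dot\phi,K_2\dot\phi\rangle+\langle\dot\phi,K_1\phi\rangle-\tfrac12\langle\phi,K_0\phi\rangle .$$

Suppose that $S$ is invariant under the possibly reducible transformations $\delta\phi=R_1\dot\xi+R_0\xi$, where $R_1$ is a constant matrix and $R_0$ a spatial operator. This means
$$K_2R_1=0,\quad K_2R_0+2K_1R_1=0,\quad 2K_1R_0+K_0R_1=0,\quad K_0R_0=0 . \tag{3}$$
We assume in addition that
$$\ker K_2=\operatorname{im}R_1\oplus U,\qquad -2\langle u,K_1u'\rangle=\int d^dx\;u^a\Delta_{ab}u'^b \tag{4}$$
for $U$-valued $u,u'$, with a constant invertible matrix $\Delta$. The case $U=0$ is allowed.

With $\pi=K_2\dot\phi+K_1\phi$, the combinations $\Pi^\pm=\pi\pm K_1\phi$ obey
$$\{\langle u,\Pi^\pm\rangle,\langle u',\Pi^\pm\rangle\}=\pm2\langle u,K_1u'\rangle,\qquad \{\Pi^+,\Pi^-\}=0 . \tag{5}$$
The primary constraints are $\langle u,\Pi^-\rangle\approx0$ for $u\in\ker K_2$. We split them into
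$$\Omega(\xi)=\langle R_1\xi,\Pi^-\rangle,\qquad \theta(u)=\langle u,\Pi^-\rangle\quad(u\in U).$$
If $K_2^+$ is a symmetric generalized inverse of $K_2$, the total Hamiltonian is
$$H_T=\tfrac12\langle\Pi^-,K_2^+\Pi^-\rangle+\tfrac12\langle\phi,K_0\phi\rangle+\langle v,\Pi^-\rangle,\qquad v\in\ker K_2 . \tag{6}$$
It gives
$$\dot\phi=K_2^+\Pi^-+v,\qquad \dot\Pi^-=-2K_1\dot\phi-K_0\phi,\qquad \dot\Pi^+=-K_0\phi . \tag{7}$$

By Eq. (4), the conservation of $\theta$ fixes the $U$ component of $v$. Using Eq. (3) and $K_2\dot\phi\approx\Pi^-$, we find
$$\dot\Omega(\xi)=-\langle R_0\xi,K_2\dot\phi+2K_1\phi\rangle\approx-\chi(\xi),\qquad \chi(\xi)\equiv\langle R_0\xi,\Pi^+\rangle . \tag{8}$$
Since $\dot\chi(\xi)=-\langle K_0R_0\xi,\phi\rangle=0$, the algorithm stops here.

For $u\in\ker K_2$, Eqs. (3) and (5) give
$$\{\langle u,\Pi^-\rangle,\Omega(\xi)\}=\langle u,K_2R_0\xi\rangle=0,\qquad \{\chi(\xi),\chi(\xi')\}=-\langle K_0R_0\xi,R_1\xi'\rangle=0 . \tag{9}$$
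Moreover, $\chi$ commutes with all primary constraints by Eq. (5). Hence $\Omega$ and $\chi$ are first class, and the only nonzero bracket is $\{\theta_a(x),\theta_b(y)\}=\Delta_{ab}\delta(x-y)$. At every spatial momentum we therefore have
$$N_{II}=\dim U . \tag{10}$$

At each momentum, the reduced phase space is the space of solutions modulo gauge transformations. Indeed, $\Omega(\dot\xi)+\chi(\xi)$ generates the gauge transformation of $(\phi,\pi)$, and $\xi,\dot\xi$ are independent at a given instant. The undetermined part of $v$ lies in $\operatorname{im}R_1$ and is shifted by $R_1\ddot\xi$ plus terms in $\dot\xi$. Solving an ordinary differential equation for $\xi$ thus shows that two solutions with the same initial data are gauge equivalent.

To convert $\theta$, we introduce a $U$-valued field $\Phi$ with $\{\Phi^a(x),\Phi^b(y)\}=(\Delta^{-1})^{ab}\delta(x-y)$, and put
$$\tilde\theta_a=\theta_a+\Delta_{ab}\Phi^b,\qquad \tilde\phi=\phi+\Phi,\qquad \tilde\pi=\pi-K_1\Phi . \tag{11}$$
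Direct computation shows that $\tilde\phi$ and $\tilde\pi$ commute with $\tilde\theta$. The substitution $(\phi,\pi)\to(\tilde\phi,\tilde\pi)$ turns $\theta$ into $\tilde\theta$ and leaves $\Omega$ and $\chi$ unchanged. All these constraints are then in strong involution. The same substitution in Eq. (6) gives the involutive Hamiltonian, so the BT series ends at second order in $\Phi$.

Up to a total derivative, the kinetic term of the extended system is
$$\langle\pi,\dot\phi\rangle+\langle\dot\Phi,K_1\Phi\rangle=\langle\tilde\pi,\dot{\tilde\phi}\rangle-\langle\dot\Phi,\tilde\Pi^-\rangle . \tag{12}$$
The last term is absorbed into $v$. Eliminating $\tilde\pi$ and $v$ leaves
$$S[\phi+\Phi]=S[\phi]+S_{WZ},\qquad S_{WZ}=\int dt\left[\langle\Phi,K\phi\rangle+\tfrac12\langle\Phi,K\Phi\rangle\right], \tag{13}$$
and the unitary gauge $\Phi=0$ returns the original theory.

As an example, take the Stückelberg form of the vector model,
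$$\mathcal L=\tfrac12m^2(\hat B_0^2-\hat B_1^2-\hat B_2^2)-\tfrac12m\,\epsilon^{\mu\nu\sigma}B_\mu\partial_\nu B_\sigma,\qquad \hat B_\mu=B_\mu+\partial_\mu\rho , \tag{14}$$
with $\epsilon^{012}=1$. Here $\operatorname{im}R_1$ is the $B_0$ direction, $U$ is spanned by the $B_1,B_2$ directions, and $\Delta_{ij}=m\epsilon_{ij}$. With $\Phi=(\lambda,-\pi_\lambda/m)$, Eq. (13) becomes
$$\mathcal L_{WZ}=\pi_\lambda(\dot\lambda+F_{01}+m\hat B_2)-\tfrac12\pi_\lambda^2+m\lambda\left(F_{02}-m\hat B_1-\tfrac12m\lambda\right). \tag{15}$$
This is the form found in Ref. [6], and integration over $\pi_\lambda$ gives Eq. (51) of Ref. [5]. That integration requires a splitting of $\Phi$ into a coordinate and a momentum, which breaks rotation invariance. We show next that no other finite choice of auxiliary fields avoids this.

## 3. The Obstruction to a Covariant Conversion

By a *covariant action* we mean a real, local, quadratic, Poincaré invariant action for commuting fields in a finite-dimensional representation of the connected Lorentz group. Higher time derivatives are allowed, and are first removed by Ostrogradsky's method. Each spatial momentum $\mathbf k$ then defines a mechanical system, to which we apply Dirac's algorithm. The number $N_{II}$ is the largest rank, over $\mathbf k$, of the bracket matrix of all constraints.

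A *spectrum* $\Sigma$ is a finite list of particles, each with a positive mass and an irreducible representation of $SO(d)$. An action has spectrum $\Sigma$ if for every $\mathbf k$, including $\mathbf k=0$, its reduced phase space consists precisely of the positive energy oscillators of these particles. A local BT conversion preserves this property, because the unitary gauge recovers the original system mode by mode.

We recall the representations involved. Let $Y$ have $n$ boxes and at most $r$ rows, and let $U_Y\subset(\mathbb R^d)^{\otimes n}$ be the traceless tensors of symmetry $Y$. With fewer than $r$ rows, $U_Y\otimes\mathbb C$ is irreducible and self-conjugate. With $r$ rows it is $Y_+\oplus Y_-$, with highest weights $(Y_1,\dots,Y_{r-1},\pm Y_r)$, and these two are complex conjugate because $r$ is odd. Every irreducible representation arises in this way.

Our tool is a standard invariant of symplectic representations of compact groups [16]. Let $SO(d)$ act linearly on a real symplectic space $(\mathcal P,\omega)$. The Hermitian form $i\omega(\bar z,z')$ on $\mathcal P\otimes\mathbb C$ is nondegenerate, and different isotypic components are orthogonal. For an irreducible representation $\tau$, let $\operatorname{sig}_\tau\mathcal P$ be the number of positive minus the number of negative directions in the component of type $\tau$.

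This number is additive under direct sums. It vanishes if $\mathcal P$ has an invariant Lagrangian subspace, since each component then has an isotropic subspace of half its dimension.

For a positive energy oscillator, the Hermitian form has one sign on the positive frequency solutions and the opposite sign on their conjugates. If $\Sigma$ has $n_\tau$ particles of type $\tau$, the phase space $\mathcal P_\Sigma$ of the particles at rest therefore satisfies, with a suitable sign convention for $\omega$,
$$\operatorname{sig}_\tau\mathcal P_\Sigma=(n_\tau-n_{\bar\tau})\dim\tau . \tag{16}$$

Now consider the mode $\mathbf k=0$ of a covariant action. Its phase space is $T^*Q$, and rotations act linearly on the configuration space $Q$. Total derivatives do not affect this: they only induce canonical transformations, and the normal form of $L$ below Eq. (2) is strictly invariant.

It costs nothing to allow the larger space $\mathcal P=T^*Q\oplus\mathcal Z$. Here $\mathcal Z$ is a symplectic representation of $SO(d)$, describing auxiliary fields with a prescribed bracket, such as $\Phi$. We also allow the reduced phase space to be $\mathcal P_{\rm red}=\mathcal P_\Sigma\oplus\mathcal X$, with an invariant symplectic space $\mathcal X$ of extra modes.

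Through $\omega$, the linear constraints form an invariant subspace $\mathcal C\subset\mathcal P$, and the constraint surface is $\mathcal C^\perp$. The first class constraints are $\mathcal C_1=\mathcal C\cap\mathcal C^\perp$. By compactness there are invariant complements,
$$\mathcal C=\mathcal C_1\oplus\mathcal C_2,\qquad \mathcal C^\perp=\mathcal C_1\oplus\mathcal P_{\rm red}. \tag{17}$$
The spaces $\mathcal C_2$ and $\mathcal P_{\rm red}$ are symplectic and mutually orthogonal. The orthogonal complement of their sum has dimension $2\dim\mathcal C_1$ and contains $\mathcal C_1$ as an invariant Lagrangian subspace. Its signatures therefore vanish, as do those of $T^*Q$. We obtain the sum rule
$$\operatorname{sig}_\tau\mathcal Z-\operatorname{sig}_\tau\mathcal C_2-\operatorname{sig}_\tau\mathcal X=(n_\tau-n_{\bar\tau})\dim\tau . \tag{18}$$
Taking absolute values, summing over $\tau$, and using $\dim\mathcal C_2\le N_{II}$ gives
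$$N_{II}+\dim\mathcal X+\dim\mathcal Z\ \ge\ \nu(\Sigma). \tag{19}$$
For a covariant action with spectrum $\Sigma$ we have $\mathcal X=\mathcal Z=0$. This proves the lower bound in Eq. (1).

For the self-dual vector $\nu=2$, and its three known gauge formulations saturate Eq. (19) in the three possible ways.

- The action (14) has $N_{II}=2$.
- The MCS theory has $\dim\mathcal X=2$. Its homogeneous mode is a particle in a magnetic field [17], and $\mathcal X$ is the guiding center.
- The conversion of Refs. [5,6] has $\dim\mathcal Z=2$. If both components of $\Phi$ are instead treated as coordinates, Dirac's algorithm again produces two second class constraints.

Thus no covariant, purely first class action has the spectrum of the self-dual model. The proof used only rotation invariance. It is a massive counterpart of the observation of Marcus and Schwarz [18] that chiral massless fields resist a covariant formulation.

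Note that, for Lagrangians with only first derivatives, being first class at generic $\mathbf k$ already implies being first class at $\mathbf k=0$. The Hessian is then constant, so the primary constraints and their iterated brackets with the Hamiltonian are polynomial in $\mathbf k$. If their mutual brackets vanish generically, they vanish identically.

The bound also extends to an interacting theory around an invariant vacuum, provided its constraints linearize there to those of its quadratic part. For the nonabelian self-dual model with Lie algebra $\mathfrak g$ it reads $N_{II}\ge2\dim\mathfrak g$.

## 4. The Self-Dual Massive Models of Arbitrary Spin

We now construct actions that attain the bound. The starting point is the device of Siegel and Zwiebach [19], in which two anticommuting directions are added to the tensor indices and the mass is treated as an extra momentum component. The new step is to replace this mass by a differential operator. We give the construction in full, since the constraint analysis depends on its details.

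Let $V=\mathbb Rb\oplus V_0\oplus\mathbb Rc$ be graded in degrees $-1,0,1$, with $b$ and $c$ odd. The space $V_0$ has the basis $e_0,\dots,e_d,e_*$ and the metric $\operatorname{diag}(-1,1,\dots,1,-1)$, and we set $(b,c)=-(c,b)=1$. For $P,X\in V_0$ define
$$q(P)b=P,\qquad q(P)X=(P,X)\,c,\qquad q(P)c=0,\qquad Nb=c,\qquad NX=Nc=0 . \tag{20}$$
Extend $q(P)$ and $N$ to $T=V^{\otimes n}$ as graded derivations, and extend the form with the usual sign rule. On $V$, and hence on $T$,
$$\{q(P),q(P')\}=2(P,P')N,\qquad [N,q(P)]=0, \tag{21}$$
$$(q(P)z,z')=-(-1)^{|z|}(z,q(P)z'),\qquad (Nz,z')=-(z,Nz'). \tag{22}$$

To select the diagram $Y$, let $y$ be a self-adjoint primitive idempotent of type $Y$ in $\mathbb R[S_n]$, acting by graded permutations. Let $\iota\in V\otimes V$ be the invariant tensor representing the form, and let $e$ act on the first two factors as $z\mapsto\iota\,(\iota,z)$. Put
$$\Theta=\sum_{\varsigma\in S_n}\varsigma\,e\,\varsigma^{-1},$$
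with $\Theta=0$ for $n<2$. This operator is self-adjoint and commutes with $y$. The projector onto its generalized kernel is a real polynomial $f(\Theta)$. We define
$$E=y\,f(\Theta)\,T=\bigoplus_jE_j . \tag{23}$$
The projector $yf(\Theta)$ is self-adjoint and commutes with all linear maps induced from symmetries of the form on $V$. Hence the form is nondegenerate on $E$, and $E$ is preserved by $q(P)$, by $N$ and by the Lorentz group. Also $U_Y\subset E_0$, since $\Theta$ annihilates traceless tensors.

We need three properties of $E$.

(i) *The map $N:E_{-1}\to E_1$ is invertible.* Together with the map $c\mapsto b$ and the degree, $N$ generates an $sl(2)$ which preserves the form and so acts on $E$. The claim holds in every finite-dimensional $sl(2)$ module.

(ii) *If $P\neq0$ is a complex null vector in the plane of $e_0,e_*$, the cohomology of $q(P)$ on $E\otimes\mathbb C$ is $U_Y\otimes\mathbb C$.* Write $V=\mathbb R^d\oplus V'$, where $V'$ is spanned by $b,e_0,e_*,c$. The differential vanishes on $\mathbb R^d$ and is acyclic on $V'$. By the Künneth formula, the cohomology of $T$ is $(\mathbb R^d)^{\otimes n}$. On it, $\Theta$ induces a nonnegative operator whose kernel is the traceless tensors. Thus $yf(\Theta)$ induces the projector onto $U_Y$.

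(iii) *Under $SO(d)$, $E$ is the sum of one copy of $U_Y$ and of representations $U_{Y'}$ with $Y'\subsetneq Y$.* Since $SO(d)$ acts trivially on $V'$, the space $yT$ is a sum of Schur modules of $\mathbb R^d$ with diagrams contained in $Y$, and $Y$ itself occurs once. For diagrams with at most $r$ rows, Littlewood's rule [20] says that each Schur module contains its traceless part once and otherwise only strictly smaller diagrams.

Suppose now that $Y$ has $r$ rows. Let $S_{\mu\nu}$ be the real Lorentz generators on $E$, and introduce the Pauli-Lubanski scalar
$$W\propto\epsilon^{\mu\nu_1\rho_1\cdots\nu_r\rho_r}\,S_{\nu_1\rho_1}\cdots S_{\nu_r\rho_r}\,\partial_\mu=w\,\partial_t+W^i\partial_i . \tag{24}$$
It is of first order in every dimension. It is formally self-adjoint, because it is the product of $r+1$ antisymmetric factors and $r$ is odd.

At timelike momentum, $W$ is a Casimir operator of the little group. It therefore commutes there with every covariant differential operator. Being a polynomial identity, this holds at all momenta.

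The matrix $w$ is the Pfaffian Casimir of $so(d)$. Its eigenvalue on the highest weight $l$ is proportional to $i^r\prod_j(l_j+r-j)$ [21]. We normalize $W$ so that
$$w=ih,\qquad h=\prod_{j=1}^r\frac{l_j+r-j}{Y_j+r-j}. \tag{25}$$
By (iii), $h=\pm1$ on $Y_\pm$, and $|h|<1$ on the rest of $E$. For spin $s$ in three dimensions, $h$ is the helicity divided by $s$.

Choose $m_0>0$ and $-1\le\beta\le1$. If $Y$ has fewer than $r$ rows, take $\beta=0$. Define
$$M=m_0-\beta W,\qquad q=q(e_\mu)\partial^\mu+Mq(e_*),\qquad G=\Box-M^2 , \tag{26}$$
where $\Box=-\partial_t^2+\nabla^2$. Since $M$ commutes with both terms of $q$, Eq. (21) gives
$$q^2=GN . \tag{27}$$

Let $\sigma$ be the reflection $e_*\to-e_*$, extended to $T$, and put $\langle\phi,\psi\rangle=\int d^dx\,(\phi,\sigma\psi)$. This pairing is positive on $U_Y$. The reflection anticommutes with $q(e_*)$ and commutes with $q(e_\mu)$ and $M$. Hence Eq. (22) implies $\langle q\phi,\psi\rangle=(-1)^{|\phi|}\langle\phi,q\psi\rangle$ under the time integral. Also $\langle N\xi,\xi'\rangle$ is symmetric on $E_{-1}$.

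For an $E_0$-valued field we can now write the action
$$S[\phi]=\frac12\int dt\left[\langle\phi,G\phi\rangle-\langle q\phi,N^{-1}q\phi\rangle\right],\qquad K=G-qN^{-1}q . \tag{28}$$
It is covariant, local and of second order, and $K$ is self-adjoint. By Eq. (27), $Kq=Gq-qG=0$. The action is therefore invariant under $\delta\phi=q\xi$ with $\xi\in E_{-1}$.

For $D=3$ and $Y=[1]$, writing $\phi=A^\mu e_\mu+\phi_*e_*$, we find
$$\mathcal L=-\tfrac14(1-\beta^2)F_{\mu\nu}F^{\mu\nu}+\beta m_0A\cdot WA-\tfrac12(m_0A_\mu-\partial_\mu\phi_*)^2 , \tag{29}$$
where $W$ is the curl, up to orientation. For $|\beta|<1$ this is the Stückelberg form of the MCS-Proca doublet. For $|\beta|=1$ it is the action (14) or its parity image, with $m_0=2m$, $B=2A$ and $\phi_*=-m\rho$.

Let us verify the assumption (4) for arbitrary $Y$. Write $q=R_1\partial_t+R_0$ in every degree, and let $g=1+\beta^2w^2$. The terms with the most time derivatives in Eqs. (26)-(28) give
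$$R_1=-q(e_0)-\beta w\,q(e_*),\qquad R_1^2=-gN,\qquad K_2=g+R_1N^{-1}R_1 . \tag{30}$$
These matrices commute with $SO(d)$, and $g$ has the eigenvalues $1-\beta^2h^2$. On any isotypic component where $g$ is invertible, $K_2\phi=0$ implies
$$\phi=-R_1g^{-1}N^{-1}R_1\phi\in\operatorname{im}R_1 . \tag{31}$$
For $|\beta|<1$ this covers all of $E_0$, so $U=0$. For $|\beta|=1$ the only exception is $U_Y$, on which both $g$ and $R_1$ vanish. In that case $U=U_Y$.

To compute $\Delta$, note that $q$ annihilates homogeneous $U_Y$-valued fields. On such fields
$$K=G=-(1-\beta^2)\partial_t^2+2\beta m_0w\,\partial_t-m_0^2 . \tag{32}$$
The operator $K_1$ also has terms with one spatial derivative. These have no matrix elements within $U_Y$, because $-1\in SO(d)$ acts on $U_Y$ as a scalar and reverses $\partial_i$. For $|\beta|=1$ we thus get $\Delta=2\beta m_0w$, which is constant, and invertible since $w^2=-1$ on $U_Y$. By Eq. (10),
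$$N_{II}=0\quad(|\beta|<1),\qquad N_{II}=2d_Y\quad(|\beta|=1). \tag{33}$$

It remains to find the spectrum. For a plane wave at rest with time dependence $e^{-i\kappa t}$, we have $W=h\kappa$. Then $G$ is diagonal, with entries
$$\kappa^2-(m_0-\beta h\kappa)^2=\left[(1+\beta h)\kappa-m_0\right]\left[(1-\beta h)\kappa+m_0\right]. \tag{34}$$
Each entry has only simple, real, nonzero roots. The determinant of $G(p)$ is a Lorentz invariant polynomial, hence a polynomial in $(p^0)^2-\mathbf k^2$. For any $\mathbf k$, its zeros in $p^0$ therefore lie at real timelike momenta.

Near such a zero, the boost to the rest frame is analytic in $p^0$ and $d\kappa/dp^0\ne0$. So $G^{-1}$ has only simple poles, and at fixed $\mathbf k$ every solution of $G\phi=0$ is a sum of timelike plane waves. Since $\det G$ is not identically zero, $G$ is also surjective on smooth functions of $t$.

Given a solution of $K\phi=0$ at fixed $\mathbf k$, choose $\xi$ with $G\xi=-N^{-1}q\phi$. The transformed field $\phi+q\xi$ is annihilated by $q$, and hence by $G$. By Eq. (27) and (i), the residual gauge parameters obey $G\xi=0$. The reduced phase space is therefore the degree zero cohomology of $q$ on $\ker G$.

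We compute this cohomology for each frequency in its rest frame. It suffices to take $\kappa>0$, the other solutions being complex conjugates. The second factor in Eq. (34) is then positive, so $\ker G$ is the sum of the eigenspaces of $w$ with $(1+\beta h)\kappa=m_0$. On it $M=\kappa$, and
$$q=\kappa\,q(ie_0+e_*). \tag{35}$$
The vector $ie_0+e_*$ is null, and the operator (35) commutes with $w$. By (ii), the cohomology is the part of $U_Y\otimes\mathbb C$ on which $(1+\beta h)\kappa=m_0$.

For every $\mathbf k$, the action thus describes exactly one particle of type $Y_+$ and one of type $Y_-$, with masses
$$m_\pm=\frac{m_0}{1\pm\beta}. \tag{36}$$
The particle whose denominator vanishes is absent. If $Y$ has fewer than $r$ rows, there is a single particle $U_Y$ of mass $m_0$.

The energies are positive. At rest, Eq. (32) gives the energy
$$\tfrac12(1-\beta^2)\langle\dot\phi,\dot\phi\rangle+\tfrac12m_0^2\langle\phi,\phi\rangle>0$$
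on $U_Y$. In general, the sign of the energy of a positive frequency wave is that of its symplectic norm. This norm is the time component of a Lorentz vector $j^\mu\propto(\bar\phi,\sigma\,\partial K/\partial p_\mu\,\phi)$. At rest the spatial components of $j^\mu$ vanish, by the argument following Eq. (32). Hence $j^\mu$ is a positive multiple of $p^\mu$ in every frame.

As a check, take spin two in three dimensions. Then $E_0$ has ten components and $E_{-1}$ has four, so there are eight first class constraints. The phase space dimension per point is $20-16=4$ for the doublet, and $20-16-2=2$ for $|\beta|=1$.

We can now realize an arbitrary spectrum $\Sigma$. For each $Y$ with $r$ rows, pair as many particles of type $Y_+$ as possible with particles of type $Y_-$. A pair with masses $m_\pm$ is described by Eq. (28) with
$$m_0=\frac{2m_+m_-}{m_++m_-},\qquad \beta=\frac{m_--m_+}{m_++m_-}\in(-1,1), \tag{37}$$
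and contributes no second class constraints. Particles with fewer than $r$ rows contribute none either. Each unpaired particle of type $Y_\pm$ and mass $m$ is described by $\beta=\pm1$, $m_0=2m$, and contributes $2d_Y$. The sum of these actions has $N_{II}=\nu(\Sigma)$. Together with Eq. (19), this proves Eq. (1).

Finally, section 2 converts the constraints of the unpaired particles. For each of them we add a $U_Y$-valued field $\Phi$ with bracket $(2\beta m_0w)^{-1}$, that is, $d_Y$ canonical pairs. Eq. (13) then gives the local WZ action
$$S_{WZ}=\int dt\;\Big\langle\Phi,\ (G-qN^{-1}q)\big(\phi+\tfrac12\Phi\big)\Big\rangle , \tag{38}$$
in which the only term with two $\Phi$'s and a time derivative is $\beta m_0\langle\Phi,w\dot\Phi\rangle$. The resulting Hamiltonian system is purely first class and has spectrum $\Sigma$, with $\dim\mathcal Z=\nu(\Sigma)$. By Eq. (19), no smaller $\mathcal Z$ is possible. For $D=3$ and $Y=[1]$, Eq. (38) is the WZ action (15).

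To summarize, a finite spectrum of massive bosons in $D=3,7,11,\dots$ has a covariant and purely first class action if and only if $n_+(Y)=n_-(Y)$ for every $Y$, whatever the masses. Otherwise a covariant action has at least $\nu(\Sigma)$ second class constraints. The actions (28) have exactly this number, and Eq. (38) completes their conversion. The Stückelberg and WZ terms of Ref. [5] are the three-dimensional spin one case, and the non-covariance of that WZ term is unavoidable. The construction concerns free bosons in flat space. The lower bound does not cover infinitely many auxiliary fields or vacua that break rotation invariance.
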